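\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}

\title{Minkowski Polynomials, Periods and Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akhtar, Coates, Galkin and Kasprzyk showed by a computer search that two
three-dimensional Minkowski polynomials have the same period exactly when
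they are mutation equivalent. We prove part of this theorem by hand. The
main tool is a saddle-point argument, valid in every dimension, which
recovers the volume of the dual Newton polytope from the period. We obtain
the theorem whenever the period is a power series in $t^r$ for some
$r\ge2$. For all Minkowski polynomials we obtain its two geometric
consequences: equal periods give toric varieties that have the same Hilbert
series and lie in one flat family. We do not obtain mutation equivalence
for the remaining periods, which are the majority.
\end{abstract}

\section{Introduction}

The \emph{period} of a Laurent polynomial
$f\in\C[x_1^{\pm1},\dots,x_n^{\pm1}]$ is the power series
\[
\pi_f(t)=\sum_{k\ge0}c_k(f)\,t^k,
\]
where $c_k(f)$ is the constant term of $f^k$. Mirror symmetry matches such
series with quantum periods of Fano manifolds. The manifold is then expected
to degenerate to the toric variety $X_f$ whose fan is spanned by the faces
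of the Newton polytope $\Newt f$. Many Laurent polynomials share a period,
and one source of these coincidences is \emph{mutation}, introduced in two
variables by Galkin--Usnich~\cite{GU} and in general by
Akhtar--Coates--Galkin--Kasprzyk~\cite{ACGK}. We write $f\sim g$ if a
sequence of mutations leads from $f$ to $g$.

The main theorem of~\cite{ACGK} states that three-dimensional Minkowski
polynomials satisfy $f\sim g$ if and only if $\pi_f=\pi_g$. Its proof starts
from the list of $4319$ reflexive polytopes, sorts the resulting $3747$
polynomials into $165$ classes, and searches for mutations within each
class. We know of no other proof. \textbf{This paper falls short of a new
proof of the whole theorem.} What we prove, without a computer and without
the list of three-dimensional polytopes, is the following.

\begin{theorem}
Let $f$ and $g$ be three-dimensional Minkowski polynomials.
\begin{enumerate}\itemsep=0pt
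\item[\rm1)] If $f\sim g$ then $\pi_f=\pi_g$.
\item[\rm2)] If $\pi_f=\pi_g$ then $g=f\circ\Psi$ for a homeomorphism $\Psi$
of $\R_{>0}^3$ that preserves the measure
$\frac{dx}{x}\frac{dy}{y}\frac{dz}{z}$.
\item[\rm3)] If $\pi_f=\pi_g$ then $X_f$ and $X_g$ have the same
anticanonical Hilbert series, and are fibres of a flat projective family
over a chain of rational curves.
\item[\rm4)] If $\pi_f=\pi_g$ is a power series in $t^r$ for some $r\ge2$,
then $f\sim g$.
\end{enumerate}
\end{theorem}

Part 2 is a weak form of the hard implication, with a transcendental change
of variables in place of a sequence of mutations. Part 3 is
\cite[Proposition~5]{ACGK} and the statement following it, which are deduced
there from the computer search and a theorem of Ilten~\cite{I}. Part 4 is
the hard implication itself, for a restricted class of periods.

The idea behind parts 2--4 is that the compact torus, which computes the
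period, crosses the positive real locus at a critical point of $f$. The
asymptotics of $c_k(f)$ therefore determine the volumes of the small sublevel
sets of $f$ on the positive locus. By analyticity they determine the volumes
of the large ones too, and these approximate dilates of the dual polytope.

Several ingredients are known. The critical point is Galkin's conifold
point~\cite{G}. The comparison of the two cycles and the leading asymptotics
of $c_k$ appear in work on the Gamma conjecture, see~\cite{GI} and
\cite[\S5]{GHIKLS}. Dual volumes occur as limits of integrals over the
positive locus in~\cite{AHL}. We know of no earlier statement of
Proposition~\ref{prop:volume}, which uses the asymptotics to all orders. The
polytopes in part 4 can be extracted from the classification of
Batyrev--Juny~\cite{BJ}, although we argue directly. Lemma~\ref{lem:plane} is
a small case of the two-dimensional theory of~\cite{KNP,L}.

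Section~\ref{sec:mut} recalls mutations and proves part 1.
Section~\ref{sec:comb}, which is not needed later, gives a single short proof
of three results of~\cite{ACGK} on mutations of polytopes.
Section~\ref{sec:vol} contains the saddle-point argument. Parts 2 and 3 are
deduced in Section~\ref{sec:mink}, and part 4 in Section~\ref{sec:between}.

\section{Mutations}\label{sec:mut}

Let $N=\Z^n$ and let $M$ be the dual lattice.

\begin{definition}
Let $w\in M$ be primitive and let $A\ne0$ be a Laurent polynomial with
exponents in $w^\perp$. Write $f=\sum_h f_h$, where $f_h$ collects the terms
$x^v$ with $w(v)=h$, and put
\[
\mu_{w,A}(f)=\sum_h A^hf_h .
\]
If this is a Laurent polynomial, it is called a \emph{mutation} of $f$.
Changes of variables by $\GL_n(\Z)$ also count as mutations.
\end{definition}

The inverse of $\mu_{w,A}$ is $\mu_{-w,A}$, so $\sim$ is an equivalence
relation. The next argument is folklore.

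\begin{lemma}\label{lem:period}
If $f\sim g$ then $\pi_f=\pi_g$.
\end{lemma}

\begin{proof}
The substitution $x^v\mapsto A^{w(v)}x^v$ is multiplicative, preserves the
grading by $w$, and is the identity in degree zero. Hence $f^k$ and
$\mu_{w,A}(f)^k$ have the same part of degree zero, and so the same constant
term. The group $\GL_n(\Z)$ also preserves constant terms.
\end{proof}

\section{Combinatorial mutations}\label{sec:comb}

For a lattice polytope $P\subset N_\R$ put $m_P(u)=\min u(P)$ and
$P^*=\{u\in M_\R: m_P(u)\ge-1\}$. Suppose that the origin is interior to $P$.
Then $P$ is \emph{Fano} if its vertices are primitive, and \emph{reflexive}
if $P^*$ is a lattice polytope. In the reflexive case the origin is the only
interior lattice point of $P$ and of $P^*$. We write $\vol$ for Lebesgue
measure and $\Vol=n!\vol$.

\begin{definition}
Let $w\in M$ be primitive, let $F\subset w^\perp$ be a lattice polytope, and
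let $P_h$ be the convex hull of the lattice points of $P$ with $w=h$. Suppose
given, for each $h<0$, a possibly empty lattice polytope $G_h$ such that
$G_h+|h|F$ lies in $P_h$ and contains the vertices of $P$ with $w=h$. The
resulting \emph{combinatorial mutation} of $P$ is
\[
Q=\conv\Bigl(\bigcup_{h<0}G_h\cup\bigcup_{h\ge0}(P_h+hF)\Bigr).
\]
\end{definition}

The following combines \cite[Propositions 1, 2 and 4]{ACGK}. The map $\tau$
below comes from that paper, and formula~\eqref{eq:support} is stated
explicitly in~\cite{Hi}. Passing to Laurent polynomials avoids the case
analysis in both.

\begin{proposition}
The polytope $Q$ is independent of the $G_h$, and is Fano if and only if $P$
is. If the origin is interior to $P$, then $P^*$ and $Q^*$ have the same
Ehrhart series.
\end{proposition}

\begin{proof}
Write $[R]=\sum_{v\in R\cap N}x^v$. Put $A=[F]$ and
$f=\sum_{h<0}A^{-h}[G_h]+\sum_{h\ge0}[P_h]$, so that $\Newt f=P$ and
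$\Newt\mu_{w,A}(f)=Q$. For $u\in M_\R$, the function
$\ord_u p=m_{\Newt p}(u)$ is a valuation. Hence
\[
\ord_u(A^hf_h)=h\,m_F(u)+\ord_uf_h=\ord_{\tau(u)}f_h,
\qquad\text{where }\tau(u)=u+m_F(u)w .
\]
Taking the minimum over $h$ gives
\begin{equation}\label{eq:support}
m_Q=m_P\circ\tau .
\end{equation}
In particular $Q$ does not depend on the $G_h$. Since $w$ vanishes on $F$,
the map $\tau$ has inverse $u\mapsto u-m_F(u)w$. So it is a homeomorphism
that fixes $0$ and permutes $M$. The origin is interior to $P$ exactly when
$m_P<0$ away from $0$, and by~\eqref{eq:support} this is equivalent to the
same condition for $Q$. In that case $\tau$ maps $kQ^*\cap M$ bijectively to
$kP^*\cap M$ for all $k\ge0$.

Let $q$ be a vertex of $Q$. There are vertices $a$ of $F$ and $v$ of $P$, and
a non-empty open set of $u$, on which $m_Q(u)=u(q)$, $m_F(u)=u(a)$ and
$m_P(\tau u)=(\tau u)(v)$. Then~\eqref{eq:support} gives $q=v+w(v)a$. As
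$w(a)=0$, this shear is an automorphism of $N$, so $q$ is primitive if $v$
is. The converse follows by using $\tau^{-1}$.
\end{proof}

\section{Periods and volumes}\label{sec:vol}

\begin{definition}
A Laurent polynomial $f=\sum_{v\in S}a_vx^v$ is \emph{positive} if all
$a_v>0$, the origin is interior to $\Newt f$, and $S$ generates $N$. Its
\emph{index} is $r=[N:D]$, where $D$ is generated by the differences of
elements of $S$. We put
\[
W(u)=\sum_{v\in S}a_ve^{u\cdot v},\qquad
V_f(\lambda)=\vol\{u\in\R^n:W(u)\le\lambda\}.
\]
\end{definition}

The elements of $S$ have a common class in $N/D$, which generates this
group. So there is a homomorphism $\chi\colon N\to\Z/r$ with kernel $D$ that
equals $1$ on $S$. In particular $c_k(f)=0$ unless $r\mid k$.

\begin{proposition}\label{prop:volume}
The index of a positive Laurent polynomial $f$ is
$\gcd\{k:c_k(f)\ne0\}$. If $f$ and $g$ are positive Laurent polynomials in
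$n$ variables and $\pi_f=\pi_g$, then
\[
V_f=V_g\qquad\text{and}\qquad\Vol\bigl((\Newt f)^*\bigr)=\Vol\bigl((\Newt g)^*\bigr).
\]
\end{proposition}

\begin{proof}
On $\R^n$ the function $W$ is proper and has positive definite Hessian, so it
attains its minimum $T>0$ at a single point. Rescaling the variables $x_i$ by
positive constants changes neither $\pi_f$ nor $V_f$, so we may assume that
this point is $u=0$.

By the real-analytic Morse lemma there are local coordinates $y$, with
$u=\psi(y)$ and $\psi(0)=0$, in which
\[
W=Te^{y\cdot y},\qquad du=J(y)\,dy,\qquad J(0)>0 .
\]
These identities extend holomorphically to a neighbourhood of $0$ in $\C^n$.
Odd terms integrate to zero over the unit sphere, so
$\int_{S^{n-1}}J(\rho\sigma)\,d\sigma=\sum_m\beta_m\rho^{2m}$ for small
$\rho\in\C$, with $\beta_0>0$. For small $\rho>0$, polar coordinates give
\begin{equation}\label{eq:small}
V_f\bigl(Te^{\rho^2}\bigr)=\sum_{m\ge0}\frac{\beta_m}{2m+n}\,\rho^{2m+n}.
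\end{equation}

\emph{The period determines $r$, $T$ and the $\beta_m$.} We have
\[
c_k=(2\pi)^{-n}\int_{\R^n/2\pi\Z^n}W(i\theta)^k\,d\theta .
\]
By the triangle inequality $|W(i\theta)|\le T$, with equality only at the $r$
points where $\theta\cdot D\subset2\pi\Z$. Translation by such a point
multiplies $W(i\theta)$ by an $r$th root of unity. Hence, for $r\mid k$ and
any fixed small neighbourhood $B$ of $0$,
\[
T^{-k}c_k=\frac{r}{(2\pi)^n}\int_{\psi^{-1}(iB)}i^{-n}e^{k\,y\cdot y}J(y)\,dy
+O(e^{-\varepsilon k})
\]
for some $\varepsilon>0$. The derivative $\psi'(0)$ is real with positive
determinant. We can therefore choose $B$ so that $\psi^{-1}(iB)$ is a graph
\[
\{\xi(\eta)+i\eta:\eta\in\R^n,\ |\eta|\le\delta\},\qquad
\xi(\eta)\in\R^n,\quad|\xi(\eta)|\le|\eta|/2,
\]
oriented by $\eta$. Deform it through the graphs of $s\xi$, for
$0\le s\le1$. Throughout the deformation
$\operatorname{Re}(y\cdot y)\le-3\delta^2/4$ on the boundary. The integrand is
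a holomorphic $n$-form, hence closed. By Stokes' theorem the integral equals,
up to an exponentially small error,
\[
\int_{|\eta|\le\delta}e^{-k|\eta|^2}J(i\eta)\,d\eta
=\int_0^\delta e^{-k\rho^2}\sum_m(-1)^m\beta_m\rho^{2m+n-1}\,d\rho .
\]
Watson's lemma now gives the asymptotic expansion
\begin{equation}\label{eq:asymp}
T^{-k}c_k\ \approx\ \frac{r}{2(2\pi)^n}\sum_{m\ge0}(-1)^m\beta_m\,
\Gamma\Bigl(m+\frac n2\Bigr)k^{-m-n/2}\qquad(k\to\infty,\ r\mid k).
\end{equation}
Thus $c_k>0$ for all large multiples $k$ of $r$, which proves the formula for
the index. Along these multiples $c_k^{1/k}\to T$, and
then~\eqref{eq:asymp} determines each $\beta_m$.

\emph{These data determine $V_f$.} For $\lambda>T$ and $\sigma\in S^{n-1}$,
strict convexity gives a unique $\ell=\ell(\lambda,\sigma)>0$ with
$W(\ell\sigma)=\lambda$, and the radial derivative of $W$ there is positive.
By the implicit function theorem $\ell$ is real analytic. So
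\[
V_f(\lambda)=\frac1n\int_{S^{n-1}}\ell(\lambda,\sigma)^n\,d\sigma
\]
is real analytic on $(T,\infty)$, and is determined there
by~\eqref{eq:small}. It vanishes for $\lambda\le T$.

\emph{The function $V_f$ determines the volume.} Let $P=\Newt f$. There is a
constant $K$ with $|\log W(u)-\max_{v\in S}u\cdot v|\le K$ for all $u$. For
large $\lambda$, the set $\{W\le\lambda\}$ therefore lies between
$-(\log\lambda-K)P^*$ and $-(\log\lambda+K)P^*$. Hence
$V_f(\lambda)/(\log\lambda)^n\to\vol P^*$.
\end{proof}

\begin{example}
The polynomials $x+x^{-1}$ and $x^2+x^{-2}$ have equal periods but different
dual volumes. So the hypothesis that $S$ generates $N$ cannot be dropped.
\end{example}

\begin{corollary}\label{cor:homeo}
Let $f$ and $g$ be positive Laurent polynomials in $n\ge2$ variables with
$\pi_f=\pi_g$. Then $g=f\circ\Psi$ for a homeomorphism $\Psi$ of $\R_{>0}^n$
that preserves the measure $\prod dx_i/x_i$.
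\end{corollary}

\begin{proof}
We use Moser's method~\cite{M}. Rescale both polynomials as above. In the
coordinates $(\lambda,\sigma)$ on $\R^n\setminus\{0\}$ attached to $f$ we have
$du=\nu_f\,d\lambda\,d\sigma$, where $\nu_f$ is smooth and positive and
$\int\nu_f\,d\sigma=V_f'(\lambda)$. The same holds for $g$. As $V_f=V_g$, for
each $\lambda>T$ the equation $\Delta\phi=\nu_g-\nu_f$ on the sphere has a
unique solution of mean zero, and it depends smoothly on $\lambda$.

Put $\nu_s=(1-s)\nu_g+s\nu_f$ and $Y_s=\nabla\phi/\nu_s$. Then
$\partial_s\nu_s+\operatorname{div}(\nu_sY_s)=0$, so the time-one flow
$\Psi_\lambda$ of $Y_s$ carries $\nu_g\,d\sigma$ to $\nu_f\,d\sigma$. Let
$\Psi$ send the point with $g$-coordinates $(\lambda,\sigma)$ to the point
with $f$-coordinates $(\lambda,\Psi_\lambda\sigma)$, and $0$ to $0$. Both
$\Psi$ and its inverse are continuous at $0$, because the sublevel sets
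shrink to that point.
\end{proof}

\section{Three-dimensional Minkowski polynomials}\label{sec:mink}

\begin{definition}
A Laurent polynomial $f$ in three variables is a \emph{Minkowski polynomial}
if $\Newt f$ is reflexive, the constant term is zero, and the restriction of
$f$ to each facet $Q$ is a product $\prod_if_{Q_i}$ of the following kind.
\begin{enumerate}\itemsep=0pt
\item[1)] Each factor is $x^v(1+x^e)$ or $x^{v'}+x^v(1+x^e)^l$, with $e$
primitive. Its Newton polytope $Q_i$ is a segment or a triangle respectively,
with no lattice points besides the exponents of the factor.
\item[2)] The lattice generated by differences of lattice points of $Q$ is
the sum of the corresponding lattices for the $Q_i$.
\end{enumerate}
\end{definition}

A Laurent polynomial has \emph{binomial edges} if its restriction to each
edge of its Newton polytope has the form $x^v(1+x^e)^l$ with $e$ primitive.

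\begin{lemma}\label{lem:mink}
A Minkowski polynomial is positive and has binomial edges. The exponents on
any one facet generate $N$.
\end{lemma}

\begin{proof}
Every exponent lies on a facet, so the non-zero coefficients are positive.
The restriction to an edge is a product of restrictions of the $f_{Q_i}$ to
vertices and to parallel edges, so it is binomial. Let $Q$ be a facet, cut
out by $u=-1$ with $u\in M$. There is no cancellation in $\prod f_{Q_i}$, so
its set of exponents is $\sum_i(Q_i\cap N)$. By condition 2 their differences
generate the same lattice as the differences of points of $Q\cap N$. This
lattice is $u^\perp\cap N$, since every lattice polygon contains a unimodular
triangle. Together with one exponent on $Q$ it generates $N$.
\end{proof}

Part 2 of the Theorem now follows from Corollary~\ref{cor:homeo}.

\begin{proof}[Proof of part 3 of the Theorem]
Let $P=\Newt f$ and $\kappa=\Vol P^*$. The facets of $P^*$ are at lattice
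distance one from the origin, so $\partial P^*$ can be cut into $\kappa$
unimodular triangles. By Euler's formula $\partial(kP^*)$ has
$\kappa k^2/2+2$ lattice points for $k\ge1$. Each non-zero $u\in M$ lies on
exactly one of these boundaries, namely for $k=-m_P(u)$. Hence
\[
h^0(X_f,-kK_{X_f})=|kP^*\cap M|=\frac{\kappa}{12}\,k(k+1)(2k+1)+2k+1 .
\]
By Lemma~\ref{lem:mink} and Proposition~\ref{prop:volume}, the number
$\kappa$ is the same for $f$ and $g$.

Twice an ample line bundle on a projective toric threefold is very
ample~\cite[\S2.2]{CLS}. So $|-2K|$ embeds $X_f$ and $X_g$ in the same
projective space, with the same Hilbert polynomial. By Hartshorne's
connectedness theorem~\cite{Ha}, any two closed subschemes of $\PP^m_\C$ with
the same Hilbert polynomial are joined by a chain of rational curves in the
Hilbert scheme. Pull back the universal family to such a chain. (If the two
subschemes coincide, take the constant family over $\PP^1$.)
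\end{proof}

\section{Mutations between Minkowski polynomials}\label{sec:between}

We shall reduce part 4, apart from three polytopes, to a statement in two
variables. We use the following facts from~\cite{PRV}. A reflexive polygon
$R$ with $b$ boundary lattice points satisfies $\Vol R^*=12-b$. Up to
$\GL_2(\Z)$ there are sixteen reflexive polygons, with these numbers of
vertices:
\[
\begin{array}{c|ccccccc}
b&3&4&5&6&7&8&9\\\hline
\text{vertices}&3&3,4,4'&4,5&3,4,5,6&4,5&3,4,4'&3
\end{array}
\]
Here $4'$ denotes a parallelogram and $4$ any other quadrilateral.

\begin{lemma}\label{lem:plane}
Let $p$ and $p'$ be Laurent polynomials in two variables with non-negative
coefficients, reflexive Newton polygons and binomial edges. If
$\pi_p=\pi_{p'}$ then $p\sim p'$.
\end{lemma}

\begin{proof}
Both have constant term $c_1$. Subtracting it preserves the equality of
periods and commutes with mutation, so assume that it is zero. Each
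polynomial is then determined by its polygon. Both are positive, as the
lattice points of an edge generate $\Z^2$. By
Proposition~\ref{prop:volume} the two polygons have the same $b$.

Put $s=1+x$. In each row below, the mutation $y\mapsto sy$ lowers $j$ by one.
\[
\begin{array}{c|l|c|c}
b&\text{polynomial}&j&\text{vertices}\\\hline
4&s^j/y+ys^{2-j}/x&1,0&4',3\\
5&s^j/y+x+ys^{2-j}/x&1,0&5,4\\
6&s^j/y+x+1/x+ys^{2-j}/x&1,0&6,5\\
6&s^j/y+2x+1/x+ys^{2-j}&1,0&5,4\\
6&s^j/y+2x+ys^{3-j}/x&1,0&4,3\\
7&s^j/y+2x+1/x+ys^{3-j}/x&1,0&5,4\\
8&s^j/y+2x+2/x+ys^{4-j}/x^2&2,1,0&4',4,3
\end{array}
\]
This connects all polygons with the same $b$, except for that of
$x+y+xy+1/(xy)$. That polynomial has $c_2=2$, while the other two with $b=4$
have $c_2=4$.
\end{proof}

Fix a coset $\Lambda=u_0+dM$ in $M\cong\Z^3$, with $d\ge2$. Call a simplex
\emph{empty} if its intersection with $\Lambda$ is its set of vertices. The
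following count is standard.

\begin{lemma}\label{lem:empty}
The relative interior of an empty triangle contains $\binom{d-1}2$ points of
$M$. The interior of an empty tetrahedron with $\Vol=qd^3$ contains
$\binom{d-1}3+(q-1)\binom{d+1}3$ points of $M$. If $d=q=2$, the single point
is the barycentre.
\end{lemma}

\begin{proof}
Write the vertices as $u_0+dv_i$. The points to be counted are
$u_0+\sum\alpha_iv_i$, where $\alpha_i>0$, $\sum\alpha_i=d$ and
$\sum\alpha_i(v_i,1)\in M\oplus\Z$. For a triangle the last condition forces
$\alpha_i\in\Z$, by Pick's theorem. For a tetrahedron it allows $q$ classes
of $\alpha$ modulo $\Z^4$, and the zero class contributes $\binom{d-1}3$. In
any other class all four fractional parts are non-zero, by the case of
triangles. Their sum is not $1$, by emptiness, and is not $3$, since the
opposite class would then have sum $1$. So the sum is $2$, and the class
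contributes $\binom{d+1}3$. If $q=2$ then all the fractional parts
are~$\frac12$.
\end{proof}

\begin{proof}[Proof of part 4 of the Theorem]
By Proposition~\ref{prop:volume}, $f$ and $g$ have the same index, and it is
at least $2$. Call it $r$, and let $P=\Newt f$. If $u$ is a vertex of $P^*$,
then $-u$ and $\chi$ agree modulo $r$ on the exponents of the corresponding
facet. By Lemma~\ref{lem:mink} they agree on all of $N$. So the vertices of
$P^*$ are congruent to one another modulo $r$.

Put $d=r$ if $r$ is odd, and $d=2$ if $r$ is even. The vertices of $P^*$ lie
in a coset $\Lambda$ of $dM$, and $0\notin\Lambda$. Triangulate $P^*$ into
empty tetrahedra. We compare Lemma~\ref{lem:empty} with the fact that $0$ is
the only interior lattice point of $P^*$.

\medskip\noindent\emph{Odd index.} No tetrahedron has more than one interior
point, so $d=3$ and every tetrahedron has $q=1$. Then the tetrahedra have no
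interior points, so there are at least two of them. Every interior triangle
contributes an interior point, so there is only one such triangle. Thus $P^*$
is the union of two tetrahedra with a common face. In suitable affine
coordinates on $\Lambda$,
\[
P^*=\conv\{0,e_1,e_2,e_3,(a,b,-1)\},
\]
the common face being $\conv\{0,e_1,e_2\}$. By convexity this face contains
$(a/2,b/2,0)$, which must be one of its vertices or the midpoint of one of
its edges. This leaves two possibilities up to affine isomorphism of cosets.
Such an isomorphism preserves $M$ and the unique interior point, so it is
linear. Hence at most two reflexive polytopes, up to $\GL_3(\Z)$, have all
their dual vertices congruent modulo $3$.

The Newton polytopes of
\[
f_1=x+y+\frac{(1+z)^2}{xyz},\qquad f_2=x+y(1+z)+\frac{1+z}{xyz}
\]
are two such polytopes. Both duals have the vertices $(2,-1,0)$ and
$(-1,2,0)$. The other vertices are $(-1,-1,\pm3)$ for $f_1$, and
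$(-1,-1,0)$, $(-1,-1,3)$, $(-1,2,-3)$ for $f_2$. No facet of either Newton
polytope has an interior lattice point, so Lemma~\ref{lem:mink} shows that
each of $f$ and $g$ is $f_1$ or $f_2$ up to $\GL_3(\Z)$. The mutation
$y\mapsto(1+z)y$ takes $f_1$ to $f_2$.

\medskip\noindent\emph{Even index.} Let $\Theta$ be the tetrahedron with
vertices
\begin{equation}\label{eq:theta}
(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1).
\end{equation}
It is self-dual, with $\Vol\Theta=16$. Its other non-zero lattice points are
the midpoints $\pm e_j$ of its edges. We claim that one of the following
holds:
\begin{enumerate}\itemsep=0pt
\item[(a)] $P\cong\Theta$;
\item[(b)] $\Vol P^*>16$, and some $w\in\Lambda$ takes only the values $\pm1$
on the exponents of $f$.
\end{enumerate}

By Lemma~\ref{lem:empty}, the origin is either interior to an edge of the
triangulation, or is the barycentre of a tetrahedron with $q=2$. In the first
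case the edge has lattice length two, so it is $[-w,w]$ with $w\in\Lambda$.
Then $|w|\le1$ on $P$, and $w$ is odd on the exponents because
$w\equiv\chi\pmod2$. At least three tetrahedra surround the edge, so
$\Vol P^*\ge24$ and (b) holds.

In the second case let $u_1,\dots,u_4$ be the vertices of the tetrahedron.
The vectors $(u_1+u_j)/2$, for $j=2,3,4$, lie in $M$. With respect to them
the $u_i$ have the coordinates~\eqref{eq:theta}. As the tetrahedron has
$\Vol=16$, these three vectors are a basis of $M$. Dualising gives
$P\subseteq\Theta$. If the inclusion is strict, then $\Vol P^*>16$ and $P$
omits a vertex of $\Theta$, say the $i$th. The functional $u_i$ is $\pm1$ on
all other non-zero lattice points of $\Theta$, so (b) holds. This proves the
claim.

By Proposition~\ref{prop:volume}, the same alternative holds for $f$ and $g$.
In case (a) both are determined by their binomial edges, so they agree up to
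$\GL_3(\Z)$. In case (b), take $w$ as the last coordinate. Then
\[
f=A(x,y)z^{-1}+C(x,y)z\ \sim\ z^{-1}+p(x,y)z,\qquad p=AC .
\]
We check that Lemma~\ref{lem:plane} applies to $p$. Its coefficients are
non-negative. Its Newton polygon is
\[
\Newt A+\Newt C=2(P\cap w^\perp)
=\bigl\{v\in w^\perp:\tfrac12(u-w)(v)\ge-1
\text{ for all vertices $u$ of }P^*\bigr\},
\]
which is reflexive because $\frac12(u-w)\in M$. Up to powers of $z$, the
restriction of $p$ to an edge is the product of the restrictions of $f$ to
two faces of $P$, each a vertex or an edge parallel to the given one. So $p$
has binomial edges.

In the same way $g\sim z^{-1}+p'z$. Lemma~\ref{lem:period} gives
\[
\binom{2k}kc_k(p)=c_{2k}(f)=c_{2k}(g)=\binom{2k}kc_k(p'),
\]
so $p\sim p'$ by Lemma~\ref{lem:plane}. Performing the same mutations with
$z$ fixed takes $z^{-1}+pz$ to $z^{-1}+p'z$. Hence $f\sim g$.
\end{proof}

\begin{remark}
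Part 4 covers, for example, the periods of $\PP^3$ and of the quadric and
cubic threefolds. Most Minkowski polynomials have index one, however, and
then the congruence on the vertices of $P^*$ says nothing. For these, the
implication $\pi_f=\pi_g\Rightarrow f\sim g$ still rests on the computation
in~\cite{ACGK}. So does the result there that eight terms determine the
period of a Minkowski polynomial.
\end{remark}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{ACGK} Akhtar M., Coates T., Galkin S., Kasprzyk A.M., Minkowski
polynomials and mutations, \emph{SIGMA} \textbf{8} (2012), 094.

\bibitem{AHL} Arkani-Hamed N., He S., Lam T., Stringy canonical forms,
arXiv:1912.08707.

\bibitem{BJ} Batyrev V., Juny D., Classification of Gorenstein toric del
Pezzo varieties in arbitrary dimension, \emph{Mosc. Math. J.} \textbf{10}
(2010), 285--316.

\bibitem{CLS} Cox D., Little J., Schenck H., \emph{Toric varieties},
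Graduate Studies in Mathematics, Vol.~124, Amer. Math. Soc., 2011.

\bibitem{G} Galkin S., The conifold point, arXiv:1404.7388.

\bibitem{GHIKLS} Galkin S., Hu J., Iritani H., Ke H., Li C., Su Z.,
Revisiting Gamma conjecture I: counterexamples and modifications,
arXiv:2405.16979.

\bibitem{GI} Galkin S., Iritani H., Gamma conjecture via mirror symmetry,
\emph{Adv. Stud. Pure Math.} \textbf{83} (2019), 55--115.

\bibitem{GU} Galkin S., Usnich A., Mutations of potentials, preprint IPMU
10-0100, 2010.

\bibitem{Ha} Hartshorne R., Connectedness of the Hilbert scheme,
\emph{Publ. Math. IH\'ES} \textbf{29} (1966), 5--48.

\bibitem{Hi} Higashitani A., Two poset polytopes are mutation-equivalent,
arXiv:2002.01364.

\bibitem{I} Ilten N.O., Mutations of Laurent polynomials and flat families
with toric fibers, \emph{SIGMA} \textbf{8} (2012), 047.

\bibitem{KNP} Kasprzyk A., Nill B., Prince T., Minimality and
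mutation-equivalence of polygons, \emph{Forum Math. Sigma} \textbf{5}
(2017), e18.

\bibitem{L} Lutz W., Mirrors to del Pezzo surfaces and the classification of
$T$-polygons, \emph{SIGMA} \textbf{20} (2024), 095.

\bibitem{M} Moser J., On the volume elements on a manifold, \emph{Trans.
Amer. Math. Soc.} \textbf{120} (1965), 286--294.

\bibitem{PRV} Poonen B., Rodriguez-Villegas F., Lattice polygons and the
number 12, \emph{Amer. Math. Monthly} \textbf{107} (2000), 238--250.

\end{thebibliography}
\end{document}
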